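\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gen}{gen}

\title{Computing the best constants in the\\ Hardy--Littlewood maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hardy--Littlewood maximal theorem is one of the basic estimates of
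analysis, but little is known about its best constants outside dimension one.
Two things stand in the way of even approximating them. A nearly extremal
function may take values of many different orders of magnitude, and it may
have structure on many different spatial scales. A search through examples
therefore gives lower bounds, with no indication of when to stop.

We show that both difficulties can be removed by randomly modifying the
function. As a result, in every dimension, the best weak type $(1,1)$ constant
and the $L^p$ norms of the maximal operator are computable. This holds for
Euclidean balls, for cubes and for the balls of any efficiently computable
norm. Accuracy $\ve$ is reached by a deterministic algorithm that uses space
polynomial in $1/\ve$. We also obtain a rate of convergence for the classical
discretization by point masses. The main step replaces every long run of scales
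on which a function barely oscillates by a single round of independent
sampling.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of the results}

Let $K\subset\RR^d$ be the closed unit ball of a norm $\|\cdot\|_K$. The
centered Hardy--Littlewood maximal operator is
\[
  Mf(x)=\sup_{s>0}\frac1{|sK|}\int_{x+sK}|f| .
\]
The uncentered operator takes the supremum over all balls $z+sK$ that contain
$x$. Our main interest is the centered operator, but everything below holds for
both, and $M$ denotes either one. The maximal theorem says that
\begin{equation}\label{eq:max}
  \lambda\,|\{Mf>\lambda\}|\le C_1\|f\|_1\quad(\lambda>0),
  \qquad
  \|Mf\|_p\le C_p\|f\|_p\quad(1<p<\infty).
\end{equation}
From now on $C_1$ and $C_p$ are the smallest constants for which
\eqref{eq:max} holds.

Finding these constants is an old problem; see \cite[Problem 7.74]{BH89} and
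the introduction of the survey \cite{DGM18}. It is delicate even on the line.
There the centered weak type constant was conjectured to be $3/2$. Aldaz
\cite{Ald98} disproved this, and Melas \cite{Mel03} eventually showed that the
value is $(11+\sqrt{61})/12$. For the centered operator over discs or squares
in the plane, the value is unknown. We consider the algorithmic form of the
question.

\begin{problem}\label{pr:main}
Is there an algorithm that determines $C_p$, for $1\le p<\infty$, to any
prescribed accuracy?
\end{problem}

One half of the problem is easy. Testing \eqref{eq:max} on more and more
functions produces lower bounds that increase to $C_p$. Upper bounds are the
difficult half. They usually come from covering lemmas, interpolation or
comparison with a semigroup, and each of these arguments loses a factor that
further computation does not recover. To solve Problem~\ref{pr:main} by a
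search, one has to know how complicated a nearly extremal function needs to be.

Our first result gives such a bound. A \emph{step function of depth $n$} is a
nonnegative function that vanishes outside $[0,1)^d$ and is constant on dyadic
cubes of side $2^{-n}$. Let $C_p(n)$ be the best constant in \eqref{eq:max}
for these functions.

\medskip
\noindent\textbf{Theorem A.} {\em For every $d\ge1$, every $K$ and every
$1\le p<\infty$,
\[
  C_p(n)\le C_p\le C_p(n)+O_{d,K,p}\big(n^{-1/(20dp)}\big).
\]}

So accuracy $\ve$ needs only polynomially many scales. A function with that
many scales still has exponentially many values, and listing all candidates
would take doubly exponential time. The proof of Theorem~A, however, also
replaces $M$ by an operator that looks at only a few consecutive scales at a
time. This allows a recursive search.

\medskip
\noindent\textbf{Theorem B.} {\em Fix $d\ge1$, a rational $p\ge1$, and a norm
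$\|\cdot\|_K$ that is computable in polynomial time, such as the Euclidean norm
or the maximum norm. There is a deterministic algorithm that, given $\ve>0$,
outputs a rational number within $\ve$ of $C_p$. It uses space
$\mathrm{poly}(1/\ve)$, and hence time $2^{\mathrm{poly}(1/\ve)}$.}
\medskip

For $p=1$ the customary test objects are measures. Define $M\mu$ using the
ratios $\mu(B)/|B|$, and let $C_1^{[N]}$ be the best weak type constant for
sums of at most $N$ unit point masses. The discretization method of de Guzm\'an
\cite{Guz81}, in the sharp form of Men\'arguez and Soria \cite{MS92}, shows that
$C_1^{[N]}$ increases to $C_1$. We give a rate.

\medskip
\noindent\textbf{Theorem C.} {\em For every $d\ge1$, every $K$ and every
$N\ge2$,
\[
  C_1\le C_1^{[N]}+O_{d,K}\big((\log N)^{-1/(20d)}\big).
\]}

\subsection{Comparison with previous work}

Work on exact values has concentrated on the line. Besides the theorem of
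Melas, there is the evaluation of the uncentered $L^p$ norm by Grafakos and
Montgomery-Smith \cite{GM97}. The centered $L^p$ norm was studied numerically
by Dror, Ganguli and Strichartz \cite{DGS96}; for recent progress on it see
Madrid \cite{Mad26} and Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel
\cite{CHMNW26}.

In higher dimensions most results concern the order of growth in $d$. Stein and
Str\"omberg \cite{SS83} bounded the centered weak type constant by
$O(d\log d)$ for all norms and by $O(d)$ for Euclidean balls. Spector and
Stockdale \cite{SS26} recently lowered the second bound to $O(\sqrt d\log d)$.
For cubes the constant is unbounded \cite{Ald11}, and is at least of order
$d^{1/4}$ \cite{IS13}. None of this determines a constant in a fixed dimension.
As far as we know, no computable sequence of upper bounds converging to the
centered constants was available for any $d\ge2$.

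The closest earlier reduction of scales is the localization theorem of Naor and
Tao \cite{NT10}. Using random partitions, they bound the weak type constant in
terms of the constants for radii in a limited range. Their theorem applies to
very general metric measure spaces, but it loses a constant factor. Theorem~A
uses the self-similarity of $\RR^d$ and loses only a factor $1+\ve$.

Several of our tools are borrowed. Random translations of the dyadic grid are
used as by Nazarov, Treil and Volberg \cite{NTV03}, and their combination with
a recursion over cubes follows Arora \cite{Aro98}. The recursion computes a
finite Bellman function in the sense of \cite{NT96}. Our sampling step is a
random relative of the periodization, or ``remodeling'', of martingales due to
Bourgain \cite{Bou83} and Nazarov (see \cite{KT21}). Remodeling is normally used
to move scales apart, and we use it to delete scales. A result of the same kind
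as Theorem~B, for the Grothendieck constant, was proved by different methods by
Raghavendra and Steurer \cite{RS09}.

\subsection{Discussion}

Theorem~B settles Problem~\ref{pr:main}. It follows, for instance, that every
true strict inequality between $C_p$ and a rational number can be verified by a
finite computation. The same goes for a strict inequality between the constants
for discs and for squares. The theorem does not give closed forms or new
numerical values, and its exponents, which we have not optimized, are far too
large for practical use.

Two questions remain. We do not know whether the error in Theorem~C can be
reduced to a negative power of $N$. We also do not know whether the constants
can be computed in time polynomial in $1/\ve$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and model of computation}

Dilating $K$ does not change $M$, so we assume $K\subset[-1,1]^d$. Fix an
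integer $\beta\ge1$ such that $\|z\|_K\le\beta$ on $[-1,1]^d$. A ball $z+sK$ is
\emph{admissible for $x$} if $z=x$ in the centered case, and if it contains $x$
in the uncentered case. All functions are nonnegative, and $f_E$ is the average
of $f$ over $E$.

Let $U=[0,1)^d$. Unless stated otherwise, a \emph{cube} is a half-open dyadic
subcube of $U$. A cube $Q$ has generation $\gen Q=n$ if its side $\ell(Q)$ is
$2^{-n}$. We identify any two cubes by the translation and dilation that maps
one onto the other. This gives a meaning to \emph{corresponding} points and
subcubes, and to \emph{copies} of a function.

To treat the two inequalities in \eqref{eq:max} together, put
\[
  \cF_p=\{u\mapsto u^p\}\quad(p>1),\qquad
  \cF_1=\{u\mapsto\lambda\one[u>\lambda]:\lambda>0\}.
\]
Then
\[
  \Gamma:=C_p^p=\sup_{f,\ \Phi\in\cF_p}\frac{\int\Phi(Mf)}{\int f^p}\ \ge 1 .
\]
Every $\Phi\in\cF_p$ is nondecreasing and left-continuous, and
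$\Phi(u)\le u^p$. For $\theta>0$ the function
$\Phi_\theta(u)=\theta^p\Phi(u/\theta)$ is again in $\cF_p$, and
\begin{equation}\label{eq:theta}
  u'\ge\theta u\quad\Longrightarrow\quad\Phi_\theta(u')\ge\theta^p\Phi(u).
\end{equation}

Throughout, $\ve\le1/4$ is the reciprocal of an integer. Implied constants
depend only on $d,\beta,p$. They can be made explicit, because $C_1\le3^d$ by
the Vitali covering lemma and $C_p$ is then bounded by interpolation.

Algorithms are Turing machines. A norm is \emph{computable in polynomial time}
if its value at a rational point can be approximated within $2^{-n}$ in time
polynomial in $n$ and the bit length of the point; see \cite{Ko91}.

\subsection{A dyadic model of the maximal operator}

Let $b$ be the least integer with $2^{-b}\le\ve/(2d(2\beta+3))$, and set
\[
  w=2b,\qquad L=2^{dw}=O(\ve^{-2d}),\qquad I=\{0,\dots,2^w-1\}^d .
\]
Note that $4d\,2^{-b}\le\ve$. The \emph{cells} of a cube $Q$ are its $L$
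subcubes of generation $\gen Q+w$. We denote them by $W_i$, $i\in I$, according
to their position. Choose a rational number $v$ and a function
$\rho:\ZZ^d\to\ZZ$ such that
\begin{equation}\label{eq:v}
  |K|\le v\le(1+\ve/2)|K|,\qquad
  \|z\|_K+\beta\le\rho(z)\le\|z\|_K+\beta+2 .
\end{equation}

\begin{definition}
For $x$ in the cell $W_i$ of $Q$, let
\[
  T_Qf(x)=\max_{r,\,i'}\ \frac1{v\,r^d}
  \sum_{j\in I:\ \rho(j-i')\le r}f_{W_j}.
\]
Here $r$ ranges over the positive integers. In the centered case $i'=i$. In the
uncentered case $i'$ ranges over the indices in $I$ with $\rho(i-i')\le r$. For
$x\in U$ put
\[
  Tf(x)=\max\Big\{f(x),\ \sup_{Q\ni x}T_Qf(x)\Big\}.
\]
\end{definition}

Only $r\le\beta2^w+2$ is needed in the maximum, since the sum then contains all
cells. We collect the properties of the model that we use.

\begin{lemma}\label{lem:model}
Let $x$ lie in the cell $W_i$ of $Q$, and let $a=(f_{W_j})_{j\in I}$.
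\begin{enumerate}[(a)]
\item $T_Qf(x)=\Theta_i(a)$, where $\Theta_i$ does not depend on $Q$, is
nondecreasing in each coordinate, and is homogeneous of degree one.
\item $T_Qf(x)\le\max_ja_j\le Lf_Q$.
\item $T_Qf(x)\le Mf(x)$. Consequently $Tf\le Mf$ almost everywhere.
\item If $B=z+sK\subset Q$ is admissible for $x$ and $s\ge2^{-b}\ell(Q)$, then
$T_Qf(x)\ge(1-\ve)f_B$.
\item If $x$ lies in the \emph{middle} of $Q$, that is, in the set
corresponding to $[1/4,3/4)^d$, then $T_Qf(x)\ge(1-\ve)\min_ja_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Let $\eta=2^{-w}\ell(Q)$ be the side of a cell. For
$z\in W_{i'}$ and $z'\in W_j$, the vectors $(z'-z)/\eta$ and $j-i'$ differ by an
element of $[-1,1]^d$. Hence all cells $W_j$ with $\rho(j-i')\le r$ lie in the
ball $z+r\eta K$, whose volume is at most $vr^d\eta^d$. In particular there are
at most $vr^d$ of them, which gives (b). The ball is admissible for $x$,
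provided we take $z=x$ in the centered case. This gives (c), since also
$f\le Mf$ almost everywhere.

For (d), let $W_{i'}$ be the cell containing $z$, and let
$r=\lceil s/\eta\rceil+2\beta+2$. Every cell $W_j$ that meets $B$, including
$W_i$, has $\|j-i'\|_K\le s/\eta+\beta$, and so $\rho(j-i')\le r$. Since
$s/\eta\ge2^b$,
\[
  T_Qf(x)\ge\frac{s^d|K|}{v\,(r\eta)^d}\,f_B
  \ge\frac{f_B}{(1+\ve/2)\big(1+(2\beta+3)2^{-b}\big)^d}\ge(1-\ve)f_B .
\]
For (e), apply (d) to a constant function and the ball $x+\frac14\ell(Q)K$, and
then use (a).
\end{proof}

If $f$ is a step function of depth $n$, then (b) gives $T_Qf\le f$ on $Q$
whenever $\gen Q\ge n$. Thus $Tf$ is a maximum of finitely many terms. The
\emph{score} of a nonzero step function is
\[
  \sigma(f)=\sup_{\Phi\in\cF_p}\frac{\int_U\Phi(Tf)}{\int_Uf^p}.
\]
It does not change when $f$ is multiplied by a positive number. By (c), a step
function of depth $n$ has $\sigma(f)\le C_p(n)^p\le\Gamma$.

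\section{Proof of Theorem A}

\subsection{Outline of the proof}

We prove the following more precise statement, from which all three theorems
will follow.

\begin{theorem}\label{thm:main}
There are integers $h=O(\ve^{-4dp-1})$ and $D=O(\ve^{-20dp})$, and a step
function $g$ of depth $D$ with values in $\{1,\dots,2^h/\ve\}$ on $U$, such that
$\sigma(g)\ge\Gamma-O(\ve)$.
\end{theorem}

We start from a nearly extremal function and modify it three times. A random
translation lets us pass from $M$ to $T$. Cutting at random heights then
confines the values to an interval $[1,H]$ with $\log H$ polynomial in $1/\ve$.

The last modification reduces the depth. A bounded function oscillates
noticeably on only a limited number of scales around a typical point. Between
these scales there may be arbitrarily long runs on which its averages drift
slowly. The runs cannot simply be erased, because the drift accumulates. We
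follow the drift until it amounts to a factor $1+\ve$ or an oscillation occurs,
and reproduce the outcome in one step by filling the cube with many independent
samples. The averages that the maximal operator saw during the run reappear, by
the law of large numbers, as averages of the samples.

\subsection{Passing to the model}

\begin{lemma}\label{lem:shift}
There is a step function $f$ with $\sigma(f)\ge\Gamma-O(\ve)$.
\end{lemma}

\begin{proof}
Choose $f$ and $\Phi\in\cF_p$ with $\int\Phi(Mf)>(\Gamma-\ve)\int f^p$. For an
open set $\Omega$, let $M_\Omega$ use only the balls contained in $\Omega$. By
monotone convergence the inequality remains true for $M_\Omega$ when $\Omega$
is a sufficiently large cube centered at the origin. Set $f=0$ outside
$\Omega$. After a translation and a dilation we may assume that
$\Omega=(0,2^{-b}/\beta)^d$. Every ball $z+sK\subset\Omega$ then has
$s\le2^{-b-1}$.

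Let $\tau$ be uniform in $[0,1/2)^d$. The function $f_\tau=f(\cdot-\tau)$
vanishes outside $U$. Write $T^*f(x)=\sup_{Q\ni x}T_Qf(x)$. Suppose that
$M_\Omega f(x)>\lambda$, and let $B=z+sK$ be a ball that witnesses this. Let
$\ell$ be the power of two with $2^{b-1}s<\ell\le2^bs$. Since $\ell\le1/2$, the
point $z+\tau$ is uniform modulo $\ell\ZZ^d$. Therefore $B+\tau$ lies in a
single dyadic cube of side $\ell$ with probability at least
$1-2ds/\ell\ge1-\ve$. Lemma~\ref{lem:model}(d) and Fubini's theorem give
\[
  \EE\,|\{T^*f_\tau>(1-\ve)\lambda\}|\ge(1-\ve)\,|\{M_\Omega f>\lambda\}|
  \qquad(\lambda>0).
\]
Integrating against $d\Phi(\lambda)$, we find a value of $\tau$ for which
\[
  \int_U\Phi_{1-\ve}(T^*f_\tau)\ge(1-\ve)^{p+1}(\Gamma-\ve)\int_Uf_\tau^p .
\]
Now replace $f_\tau$ by its averages on the cubes of generation $n$. This does
not increase $\int f_\tau^p$, and it does not change $T_Qf_\tau$ for
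$\gen Q\le n-w$. By monotone convergence, a large $n$ gives the required step
function.
\end{proof}

\subsection{Bounding the range}

\begin{lemma}\label{lem:range}
There are an integer $h\ge w$ with $h=O(L^{2p}/\ve)$ and a step function $f$
such that $1\le f\le H:=2^h$ on $U$ and $\sigma(f)\ge\Gamma-O(\ve)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shift} we can take a step function $f$ and $\Phi\in\cF_p$ with
$\int\Phi(Tf)\ge(\Gamma-O(\ve))\int f^p$. Let $m(x)=\max_{Q\ni x}f_Q$ be the
dyadic maximal function. Then $f\le m$ and $Tf\le Lm$. Doob's inequalities say
that $\lambda|\{m>\lambda\}|\le\|f\|_1$, and that
$\|m\|_p\le\frac p{p-1}\|f\|_p$ for $p>1$.

Suppose that $\alpha>0$ and $\alpha'\ge\max\{2^d\alpha,f_U\}$. Let $P$ be a
maximal cube with $f_P>\alpha$. Either $P=U$ or $f_P\le2^d\alpha$, so
$f_P\le\alpha'$. Define $f^P$ on $P$ by replacing $f$ with its average on each
maximal cube $R\subset P$ with $f_R>\alpha'$. We call $f^P$ an
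\emph{$(\alpha,\alpha')$-piece}. Its mean exceeds $\alpha$ and its values are at
most $2^d\alpha'$. Let $T^P$ be defined like $T$, using only subcubes of $P$. We
claim that
\begin{equation}\label{eq:piece}
  Tf(x)>L\alpha\ \text{ and }\ Lm(x)\le\alpha'
  \quad\Longrightarrow\quad
  T^Pf^P(x)\ge Tf(x)\ \text{ for some }P\ni x .
\end{equation}
Indeed, $m(x)>\alpha$, so $x$ lies in one of the cubes $P$. Also
$m(x)\le\alpha'$, so $f^P(x)=f(x)$. It remains to consider the case
$Tf(x)=T_Qf(x)$. Then $f_Q>\alpha$, and so $Q\subset P$. Every cube that
contains a cell of $Q$ has average at most $Lm(x)\le\alpha'$. No cell of $Q$ is
therefore contained in a cube $R$, and $f^P$ has the same averages as $f$ on
these cells. This proves \eqref{eq:piece}.

Put $\Lambda=\exp(L^{2p}/\ve)$. We look for a piece with
$\alpha'/\alpha\le\Lambda$ whose copy on $U$ has score at least
$\Gamma-O(\ve)$.

\emph{The case $p=1$.} Here $\Phi(u)=\lambda\one[u>\lambda]$. If $f_U>\lambda$,
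then $\int\Phi(Tf)<\int f$, and the constant function $1$, which has score $1$,
proves the lemma. Otherwise take $\alpha=\lambda/L$ and $\alpha'=L\lambda/\ve$.
By \eqref{eq:piece},
\[
  \sum_P\int_P\Phi(T^Pf^P)\ge\int\Phi(Tf)-\lambda|\{m>\lambda/\ve\}|
  \ge\int\Phi(Tf)-\ve\int f .
\]
Since $\sum_P\int_Pf^P\le\int f$, one of the pieces has the required score.

\emph{The case $p>1$.} Let $\xi$ be uniform in $[0,1)$ and let
$\alpha_i=\Lambda^{i+\xi}$ for $i\in\ZZ$. Define $i_0$ by
$\alpha_{i_0}<f_U\le\alpha_{i_0+1}$, and consider all
$(\alpha_i,\alpha_{i+1})$-pieces with $i\ge i_0$. Put
\[
  S=\sum_{i\in\ZZ}(L\alpha_i)^p\,|\{m>\alpha_i/L\}| .
\]
The pieces of index $i$ equal $f$ on $\{\alpha_i<m\le\alpha_{i+1}\}$, and are at
most $2^d\alpha_{i+1}$ on $\{m>\alpha_{i+1}\}$. Summing over all pieces,
\[
  \sum\int_P(f^P)^p\le\int f^p+S .
\]
Each $x$ satisfies $\alpha_i<m(x)\le\alpha_{i+1}$ for exactly one $i\ge i_0$.
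Suppose that the hypothesis of \eqref{eq:piece} fails for this $i$. Then either
$Tf(x)\le L\alpha_i$, or $m(x)>\alpha_{i+1}/L$ and $Tf(x)\le L\alpha_{i+1}$. In
both cases $Tf(x)^p\le\sum_j(L\alpha_j)^p\one[m(x)>\alpha_j/L]$. Hence
\[
  \sum\int_P(T^Pf^P)^p\ge\int(Tf)^p-S .
\]
Finally,
\[
  \EE S=\frac1{\ln\Lambda}\int_0^\infty(L\alpha)^p\,|\{m>\alpha/L\}|\,
  \frac{d\alpha}\alpha=\frac{L^{2p}\|m\|_p^p}{p\ln\Lambda}=O(\ve)\int f^p .
\]
For a value of $\xi$ with $S\le\EE S$, one of the pieces has the required score.

In either case, copy this piece to $U$ and add the constant $\ve\alpha$, where
$\alpha$ is its lower threshold. The mean of the piece exceeds $\alpha$, so its
$L^p$ norm grows by a factor of at most $1+\ve$. Its image under $T$ does not
decrease. After division by $\ve\alpha$ the values lie in
$[1,\,1+2^d\Lambda/\ve]$, and the lemma follows.
\end{proof}

\subsection{Counting the scales that matter}

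Fix $f$ and $H=2^h$ as in Lemma~\ref{lem:range}, and let
$\cI=[(1+\ve)^{-1},1+\ve]$.

\begin{definition}
A cube $Q$ is \emph{flat} if $f_W/f_Q\in\cI$ for every cell $W$ of $Q$, and
\emph{rough} otherwise. A cube $P$ is
\begin{enumerate}
\item \emph{terminal} if $f$ is constant on $P$;
\item \emph{rigid} if it is not terminal and there is a rough cube $Q\supset P$,
possibly $P$ itself, with $\gen P-\gen Q<w$;
\item \emph{free} in all other cases.
\end{enumerate}
For a rigid cube $P$, let $\cS(P)$ be the set of its $2^d$ children. For a free
cube $P$, let $\cS(P)$ be the set of maximal cubes $R\subsetneq P$ such that $R$
is not free or $f_R/f_P\notin\cI$.
\end{definition}

Free cubes are flat. Each $\cS(P)$ is a finite partition of $P$, because all
sufficiently small cubes are terminal. Consider the Markov chain
$P_0\supset P_1\supset\cdots$ that moves from $P$ to $R\in\cS(P)$ with
probability $|R|/|P|$. It stops at the first terminal cube, which we call
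$P_J$. Equivalently, the chain follows a uniformly random point of $P_0$. The
next lemma bounds its length independently of the depth of $f$.

\begin{lemma}\label{lem:length}
Let $A=16w^2L\ve^{-2}h$. For every starting cube and every integer $q\ge1$,
\[
  \PP(J>2Aq)\le2^{-q}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $\EE J\le A$ for every starting cube $P$. Markov's
inequality, applied to $q$ consecutive blocks of $2A$ steps, then gives the
claim.

The function $\varphi(u)=u-1-\ln u$ is nonnegative, and it is at least $\ve^2/4$
outside $\cI$. For any partition of a cube $Q$ into cubes $R$,
\begin{equation}\label{eq:entropy}
  \sum_R|R|\,\varphi(f_R/f_Q)=|Q|\ln f_Q-\sum_R|R|\ln f_R .
\end{equation}
Let $e_n$ be the sum of $|Q|\ln f_Q$ over the cubes $Q\subset P$ of generation
$n$, so that $0\le e_n\le|P|h$. Applying \eqref{eq:entropy} to the partitions
into cells gives
\[
  \frac{\ve^2}{4L}\sum_{\substack{Q\subset P\text{ rough}\\ \gen Q=n}}|Q|
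  \le e_n-e_{n+w}.
\]
Sum over $n\ge\gen P$. It follows that a random point of $P$ lies, on average,
in at most $4wL\ve^{-2}h$ rough subcubes of $P$. Each of them accounts for at
most $w$ rigid cubes of the chain. The rough cubes strictly containing $P$
account for at most $w$ in total. So the expected number of rigid cubes in the
chain is at most $A_0=4w^2L\ve^{-2}h+w$.

By \eqref{eq:entropy} again,
\[
  \EE\sum_{j<J}\varphi(f_{P_{j+1}}/f_{P_j})=\ln f_P-\EE\ln f_{P_J}\le h .
\]
A step from a free cube to a free cube contributes at least $\ve^2/4$ to this
sum, so on average there are at most $4\ve^{-2}h$ such steps. Every other step
starts at a rigid cube, ends at a rigid cube, or is the last step. Thus
$\EE J\le2A_0+4\ve^{-2}h+1\le A$.
\end{proof}

\subsection{Resampling}

Let $t\ge4w$ be a multiple of $4$, to be chosen later. For each cube $P$ and
each $k\ge0$ we define a random function $F_{P,k}$ on $U$.
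\begin{enumerate}
\item If $k=0$ or $P$ is terminal, $F_{P,k}$ is the constant $f_P$.
\item If $k\ge1$ and $P$ is rigid, then for each child $R$ of $P$ we place a copy
of $F_{R,k-1}$ on the corresponding child of $U$.
\item If $k\ge1$ and $P$ is free, then for each of the $2^{dt}$ cubes of
generation $t$ we draw $R\in\cS(P)$ with probability $|R|/|P|$, and place a copy
of $F_{R,k-1}$ on that cube.
\end{enumerate}
All draws, including those inside different copies, are independent. Clearly
$F_{P,k}$ is a step function of depth $kt$ with values in $[1,H]$.

\begin{lemma}\label{lem:averages}
Each of the following averages of $F_{P,k}$ has variance at most $H^22^{-t/4}$.
\begin{enumerate}[(i)]
\item The average over $U$. Its expectation is $f_P$.
\item The average over a cube of generation at most $t/2+w$, when $P$ is free
and $k\ge1$. Its expectation is $f_P$.
\item The average over the cell of $U$ that corresponds to a cell $W$ of $P$,
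when $k\ge w$. Its expectation is at least $(1+\ve)^{-2}f_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on $k$. The expectations follow from
$\sum_{R\in\cS(P)}|R|f_R=|P|f_P$. In the rigid case, the average over $U$ is a
mean of variables that already satisfy the variance bound. In the free case,
each average in question is a mean of at least $2^{d(t/2-w)}\ge2^{t/4}$
independent variables with values in $[1,H]$.

For (iii), descend from $P$ to $W$ one generation at a time. Let $P'$ be the
first cube that equals $W$ or is not rigid. On the cube corresponding to $P'$,
the function $F_{P,k}$ is a copy of $F_{P',k'}$, where $k'\ge1$ if $P'\ne W$. If
$P'=W$ we use (i). If $P'$ is terminal, the average is exactly $f_W$. Otherwise
$P'$ is free and lies fewer than $w$ generations below $P$, so $P$ is flat. Then
$f_{P'}\ge(1+\ve)^{-1}f_P\ge(1+\ve)^{-2}f_W$, and we use (ii).
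\end{proof}

We can now compare the resampled function with the original one.

\begin{proposition}\label{prop:coupling}
Let $q\ge1$, $k=2Aq+w$ and $g=F_{U,k}$. There are random points $x$ and $y$,
each uniform in $U$, such that $y$ is independent of $g$ and
\[
  g(y)=f(x),\qquad Tg(y)\ge(1-\ve)^4\,Tf(x)
\]
outside an event of probability at most
\[
  \zeta=2^{-q}+k\Big[(1-2^{-d})^{t/4}+LH^2\ve^{-2}2^{-t/4}\Big].
\]
\end{proposition}

\begin{proof}
Take $y$ uniform and independent of $g$, and trace the construction of $g$ at
the point $y$. We obtain cubes $U=E_0\supset E_1\supset\cdots$ containing $y$,
and cubes $U=P_0\supset P_1\supset\cdots$, such that $g$ on $E_j$ is a copy of
$F_{P_j,k-j}$. Given these cubes up to step $j$, that copy has its original
distribution, and $y$ is uniform in $E_j$ and independent of it. In particular
$(P_j)$ is the Markov chain defined above, run for at most $k$ steps.

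If the chain reaches a terminal cube $P_J$, let $x\in P_J$ be the point that
corresponds to $y\in E_J$. Otherwise continue the chain with fresh randomness,
and take $x$ uniform in its terminal cube. Then $x$ is uniform in $U$, and
$g(y)=f(x)$ whenever $J\le k$.

\emph{The exceptional event.} Call a step $j<\min\{J,k-w\}$ \emph{bad} in the
following two situations.
\begin{itemize}
\item $P_j$ is rigid, and for some cell $W$ of $P_j$ the average of $g$ over the
corresponding cell of $E_j$ is less than $(1-\ve)^3f_W$.
\item $P_j$ is free and $Tg(y)<(1-\ve)^2f_{P_j}$.
\end{itemize}
All expectations in Lemma~\ref{lem:averages} are at least $1$. By Chebyshev's
inequality, each of those averages falls below $1-\ve$ times its expectation
with probability at most $H^2\ve^{-2}2^{-t/4}$. By part (iii), a rigid step is
therefore bad with conditional probability at most $LH^2\ve^{-2}2^{-t/4}$.

For a free step, consider the $t/4$ cubes that contain $y$ and lie
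$0,2,\dots,t/2-2$ generations below $E_j$. The events that $y$ is in the middle
of these cubes depend on disjoint pairs of binary digits. They are independent,
and each has probability $2^{-d}$. If one of them occurs, take the first such
cube; it is determined by $y$. By part (ii), all its cells have $g$-average at
least $(1-\ve)f_{P_j}$, except with probability $LH^2\ve^{-2}2^{-t/4}$. In that
case Lemma~\ref{lem:model}(e) shows that the step is not bad.

Together with Lemma~\ref{lem:length}, this shows that with probability at least
$1-\zeta$ we have $J\le k-w$ and no step is bad. Assume this from now on.

\emph{The comparison.} We have $Tg(y)\ge g(y)=f(x)$, so it remains to bound
$T_Qf(x)$ for each $Q\ni x$. If $Q\subset P_J$, then $T_Qf(x)\le f(x)$.
Otherwise $P_{j+1}\subsetneq Q\subset P_j$ for some $j<J$. There are three
cases.

\emph{Case 1: $P_j$ is free.} By the maximality of $P_{j+1}$, the cube $Q$ is
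free, hence flat, and $f_Q\le(1+\ve)f_{P_j}$. Lemma~\ref{lem:model}(b) gives
\[
  T_Qf(x)\le(1+\ve)^2f_{P_j}\le(1-\ve)^{-4}\,Tg(y).
\]

In the other two cases $P_j$ is rigid, so $Q=P_j$. Let $W$ be the cell of $Q$
that contains $x$.

\emph{Case 2: some cube $P_i$ of the chain with $W\subsetneq P_i\subset Q$ is
free.} Then $Q$ is flat. Since $P_i$ is a union of cells of $Q$,
\[
  T_Qf(x)\le(1+\ve)f_Q\le(1+\ve)^2f_{P_i}\le(1-\ve)^{-4}\,Tg(y).
\]

\emph{Case 3: there is no such cube.} Then the chain passes from parent to
child, starting at $Q$, until it reaches $W$ or a terminal cube. The cubes $E_i$
make the corresponding moves. By the choice of $x$, the point $y$ lies in the
cell of $E_j$ that corresponds to $W$. Step $j$ is not bad, so
Lemma~\ref{lem:model}(a) gives $T_{E_j}g(y)\ge(1-\ve)^3\,T_Qf(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $q$ and $t$ so that $\zeta\le\ve H^{-p}$. Since
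$h\ge w\ge\log_2(1/\ve)$, we can first take $q=O(h)$, which gives
$k=O(w^2L\ve^{-2}h^2)$, and then take $t=O(h)$. Recall that $w=O(\log(1/\ve))$,
$L=O(\ve^{-2d})$ and $h=O(\ve^{-4dp-1})$. The depth of $g$ is thus
\[
  D=kt=O(w^2L\ve^{-2}h^3)=O(\ve^{-12dp-2d-6})=O(\ve^{-20dp}).
\]
Let $\theta=(1-\ve)^4$, and choose $\Phi\in\cF_p$ with
$\int\Phi(Tf)\ge(\Gamma-O(\ve))\int f^p$. Both $\Phi(Tf)$ and $g^p$ are at most
$H^p$. Proposition~\ref{prop:coupling} and \eqref{eq:theta} therefore give
\[
  \EE\int\Phi_\theta(Tg)\ge\theta^p\Big(\int\Phi(Tf)-\ve\Big),
  \qquad
  \EE\int g^p\le\int f^p+\ve .
\]
For some outcome of $g$, the ratio of the two integrals is at least the ratio of
their expectations. Since $\int f^p\ge1$, this outcome has
$\sigma(g)\ge\Gamma-O(\ve)$.

Finally, replace $g$ by $\lceil g/\ve\rceil$. This function lies between $g/\ve$
and $(1+\ve)g/\ve$, so the score drops by a factor of at most $(1+\ve)^p$.
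\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $n$ is large. Choose $\ve$ of order $n^{-1/(20dp)}$ so that
$D\le n$. Then $C_p(n)^p\ge\sigma(g)\ge C_p^p-O(\ve)$. Since $C_p\ge1$, this
gives $C_p-C_p(n)=O(\ve)$.
\end{proof}

\section{Proof of Theorem B}

\subsection{Outline of the proof}

Theorem~\ref{thm:main} reduces the problem to maximizing a ratio over a finite
set of functions. We turn the ratio into a difference, which is additive over
cubes. The part of a function inside a cube interacts with the rest only through
two short lists: its averages on the cells of the cube, and the values that the
maximal function has already reached on those cells. A depth-first search over
these lists never has to store a whole function.

\subsection{The algorithm}

\emph{Setting up the model.} A function $\rho$ as in \eqref{eq:v} is obtained by
evaluating the norm within $1/2$, adding $\beta+1/2$ and rounding up. With
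$r_0=2^{b+1}$, take
\[
  v=r_0^{-d}\,\#\{z\in\ZZ^d:\rho(z)\le r_0+2\beta+2\}.
\]
The unit cubes $z+[0,1)^d$ counted here cover $r_0K$ and lie in
$(r_0+2\beta+2)K$. Hence $|K|\le v\le e^{\ve/4}|K|$, and \eqref{eq:v} holds. The
functions $\Theta_i$ can now be evaluated exactly at rational vectors, in time
polynomial in $1/\ve$ and the length of the vector.

\emph{The finite problem.} Let $h$ and $D$ be as in Theorem~\ref{thm:main}; any
larger integers of the same order will do. Put $H'=2^h/\ve$. Let $\mathcal G$ be
the set of step functions of depth $D+w$ with values in $\{1,\dots,H'\}$ on $U$.
Let $T'$ be defined like $T$, using only cubes of generation at most $D$. Then
$T'g\le Tg$, with equality if $g$ has depth $D$.

For $p>1$ let $\cF'=\cF_p$. For $p=1$ let $\cF'$ consist of the functions
$\lambda\one[u>\lambda]$ with $\lambda\in\{0,\ve,2\ve,\dots,H'\}$. Rounding
$\lambda$ down to a multiple of $\ve$ lowers $\int_U\Phi(T'g)$ by at most $\ve$,
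and thresholds above $H'$ contribute nothing. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:model}(c),
\begin{equation}\label{eq:finite}
  \Gamma-O(\ve)\le\Gamma':=\max_{g\in\mathcal G,\ \Phi\in\cF'}
  \frac{\int_U\Phi(T'g)}{\int_Ug^p}\le\Gamma .
\end{equation}
For $\gamma\ge0$ let
\[
  V(\gamma)=\max_{g\in\mathcal G,\ \Phi\in\cF'}
  \int_U\big(\Phi(T'g)-\gamma g^p\big).
\]
Every $g\in\mathcal G$ has $\int g^p\ge1$. Hence $V(\gamma)\ge\Gamma'-\gamma$ for
$\gamma\le\Gamma'$, and $V(\gamma)\le\Gamma'-\gamma$ for $\gamma\ge\Gamma'$.

The algorithm computes $V(\gamma)$ within $\ve$ for $\gamma=0,\ve,2\ve,\dots$,
and stops at the first negative answer. The last two inequalities show that
$|\gamma-\Gamma'|\le2\ve$ at that point. It outputs $\gamma^{1/p}$, rounded
within $\ve$. By \eqref{eq:finite} the output is $C_p+O(\ve)$, and decreasing
$\ve$ by a constant factor gives the accuracy required in Theorem~B. It remains
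to prove the following.

\begin{proposition}
For a multiple $\gamma=O(1)$ of $\ve$, the number $V(\gamma)$ can be computed
within $\ve$ in space $\mathrm{poly}(1/\ve)$.
\end{proposition}

\begin{proof}
Fix $\Phi\in\cF'$. For $0\le n\le D$, the possible averages of a function in
$\mathcal G$ over a cube of generation $n+w$ form the set
\[
  \mathcal A_n=2^{-d(D-n)}\ZZ\cap[1,H'] .
\]
Let $Q$ have generation $n$, let $a\in\mathcal A_n^I$ and let
$u\in[0,\infty)^I$. Write $i(x)$ for the index of the cell of $Q$ containing
$x$. Define $V_n(a,u)$ as the maximum of
\[
  \frac1{|Q|}\int_Q\Big[\Phi\Big(\max\Big\{u_{i(x)},\ g(x),
  \max_{\substack{x\in R\subset Q\\ \gen R\le D}}T_Rg(x)\Big\}\Big)
  -\gamma\,g(x)^p\Big]\,dx
\]
over all $g\in\mathcal G$ whose averages on the cells of $Q$ are $a$. By
Lemma~\ref{lem:model}(a), this does not depend on the choice of $Q$. Moreover
$V(\gamma)$ is the maximum of $V_0(a,0)$ over $a$ and $\Phi$.

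Put $u_i'=\max\{u_i,\Theta_i(a)\}$. If $n=D$, then $g$ is constant on the cells,
and so
\[
  V_D(a,u)=\frac1L\sum_{i\in I}
  \big[\Phi(\max\{u_i',a_i\})-\gamma a_i^p\big].
\]
If $n<D$, the cells of the children of $Q$ are exactly the children of the cells
of $Q$. A \emph{refinement} of $a$ assigns to each of them an element of
$\mathcal A_{n+1}$, in such a way that the values inside $W_i$ have mean $a_i$.
It gives each child $R$ of $Q$ a vector $a^R$. Let $u^R$ assign the number
$u_i'$ to each cell of $R$ that lies in $W_i$. Once the refinement is fixed, the
restrictions of $g$ to the children can be chosen independently. Therefore
\[
  V_n(a,u)=\max_{\text{refinements of }a}\ 2^{-d}\sum_RV_{n+1}(a^R,u^R).
\]

Evaluate this recursion depth first, rounding each value of $V_D$ to a multiple
of $\ve$ with error at most $\ve$. Maxima and averages do not increase this
error. Each entry of $u$ is either $0$ or a value of some $\Theta_i$ at an
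earlier vector $a$. All stored numbers thus have $O(D+h+w)$ bits. The recursion
has $D+1$ levels, and each level stores $O(L)$ numbers, including the refinement
currently being tried. The outer loops over $a$ and $\Phi$ need no more space
than one level. The total is polynomial in $1/\ve$.
\end{proof}

\section{Proof of Theorem C}

We replace the function of Theorem~\ref{thm:main} by point masses, placed so
that every cell used by the model keeps its mass.

Take $p=1$, and let $g$, $D$ and $h$ be as in that theorem. Choose $\lambda$ with
\[
  \lambda|\{Tg>\lambda\}|\ge(C_1-O(\ve))\int g .
\]
In each cube $W$ of generation $D+w$, place $g_W$ points, each of mass $|W|$.
The resulting measure $\mu$ has total mass $\int g$. It is a multiple of a sum
of at most $N_\ve=2^{d(D+w)+h}/\ve$ unit point masses, and
$\log N_\ve=O(\ve^{-20d})$.

If $\gen Q\le D$, then $\mu(W)=\int_Wg$ for every cell $W$ of $Q$. The proof of
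Lemma~\ref{lem:model}(c) therefore gives $M\mu\ge T_Qg$ on $Q$.

It remains to account for the term $g(x)$ in $Tg(x)$. Let $Q\ni x$ have
generation $D$, so that $g$ is constant on $Q$. If $x+2^{-b}\ell(Q)K\subset Q$,
then Lemma~\ref{lem:model}(d) gives $T_Qg(x)\ge(1-\ve)g(x)$. This inclusion fails
on at most a fraction $2d\,2^{-b}\le\ve$ of $Q$. Hence
\[
  \lambda|\{M\mu>(1-\ve)\lambda\}|
  \ge\lambda|\{Tg>\lambda\}|-\ve\lambda|\{g>\lambda\}|
  \ge(C_1-O(\ve))\,\mu(\RR^d).
\]
So $C_1^{[N]}\ge C_1-O(\ve)$ for all $N\ge N_\ve$. For large $N$ we can take
$\ve$ of order $(\log N)^{-1/(20d)}$, and for bounded $N$ there is nothing to
prove. \qed

\end{document}
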